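\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\QAP}{\text{\rm QAP}}
\newcommand{\GW}{\text{\rm GW}}
\newcommand{\oR}{{\mathbb R}}

\begin{document}

\title{\bf The quadratic assignment problem is easy for two point sets on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Quadratic Assignment Problem $\QAP(A,B)$ reduces to one minimum cut computation when $-A$ and $B$ are the distance matrices of two arbitrary point sets on the real line, raised entrywise to any powers $p,r\ge 1$. These are Robinsonian matrices with no Toeplitz structure, and the optimal assignment need not be monotone. As a consequence, the Gromov--Wasserstein distance between two $n$-point subsets of the line can be computed exactly in polynomial time. We also show that the problem is strongly NP-hard when $B$ has this form and $A$ is a general Robinson similarity, which answers a question of Laurent and Seminaroti.
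\end{abstract}

\section{Introduction}

Given symmetric $n\times n$ matrices $A$ and $B$, the {\em Quadratic Assignment Problem} of Koopmans and Beckmann \cite{KB} asks for a permutation $\pi$ of $[n]=\{1,\ldots,n\}$ attaining
\begin{equation}\label{eqQAP}
\QAP(A,B)\qquad\qquad \min_\pi \sum_{i,j=1}^n A_{ij}B_{\pi(i)\pi(j)}.
\end{equation}
The problem is NP-hard, and much work has gone into finding structured matrices for which it becomes tractable (see \cite{Cela,CDW}). In many of the known cases the structure forces one fixed permutation to be optimal.

One such structure comes from seriation. A symmetric matrix $A$ is a {\em Robinson similarity} if $A_{ik}\le\min\{A_{ij},A_{jk}\}$ whenever $i\le j\le k$, and $B$ is a {\em Robinson dissimilarity} if $-B$ is a Robinson similarity. Matrices that take these forms after reordering are called {\em Robinsonian}. Extending a result of Fogel et al.\ \cite{Fogel}, Laurent and Seminaroti \cite{LS} proved that the identity solves $\QAP(A,B)$ for a Robinson similarity $A$ and a Robinson dissimilarity $B$, provided one of them is Toeplitz. They asked for the complexity of the problem without the Toeplitz assumption.

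The model examples of Robinsonian dissimilarities are the matrices
$$L_p(\xi)=\big(|\xi_i-\xi_j|^p\big)_{i,j=1}^n\qquad (\xi\in\oR^n,\ p\ge1).$$
For equally spaced points they are the Toeplitz matrices of the linear arrangement, 2-SUM and $p$-SUM problems. For general points, $\QAP(-L_p(\xi),L_p(\eta))$ is the Gromov--Wasserstein problem on the line. It was once thought that sorting solves this problem, but it does not (see Section~\ref{secGW}).

\medskip
Our main contribution is that $\QAP(-L_p(\xi),L_r(\eta))$ can be solved in strongly polynomial time for all $\xi,\eta\in\oR^n$ and all $p,r\ge1$ (Theorem~\ref{thmQAP}). The same algorithm computes the Gromov--Wasserstein distance (Corollary~\ref{corGW}). To our knowledge no polynomial algorithm was known, even for $p=r=1$ or $p=r=2$.

The idea is to relax permutation matrices to alternating sign matrices. These form a distributive lattice on which the objective, written in maximization form, is supermodular. The relaxation is therefore a minimum cut problem. The heart of the paper is the proof that the relaxation is exact (Theorem~\ref{thmmain}).

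We also show that one matrix of this kind is not enough. The problem is strongly NP-hard when $A$ is a general Robinson similarity and $B=L_1(\eta)$, even if $\eta$ takes only two values (Theorem~\ref{thmhard}). This settles the question of \cite{LS}.

Section~\ref{secGW} recalls the Gromov--Wasserstein distance and earlier work on it. Section~\ref{secmain} introduces the relaxation and proves its exactness. Section~\ref{secappl} contains the algorithmic consequences and the hardness result.

\subsubsection*{Notation}
We fix $p,r\ge1$ and set $\varphi(z)=|z|^p$ and $\psi(z)=|z|^r$. Derivatives of convex functions are right derivatives. We are given points $x_1<\dots<x_m$ with positive integer masses $a_1,\ldots,a_m$, and points $y_1<\dots<y_k$ with positive integer masses $b_1,\ldots,b_k$, where $\sum_i a_i=\sum_j b_j=n$. A {\em coupling} is a nonnegative $m\times k$ matrix with row sums $a_i$ and column sums $b_j$. For any real $m\times k$ matrix $P$ we put
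\begin{equation}\label{eqF}
F(P)=\sum_{i,i'=1}^m\sum_{j,j'=1}^k \varphi(x_i-x_{i'})\,\psi(y_j-y_{j'})\,P_{ij}P_{i'j'}.
\end{equation}
The {\em cumulative function} of $P$ is
$$C(s,t)=\sum_{x_i\le s,\ y_j\le t}P_{ij}\qquad (s,t\in\oR).$$
We abbreviate $C_{ij}=C(x_i,y_j)$ and set $C_{0j}=C_{i0}=0$.

\section{QAP and the Gromov--Wasserstein distance}\label{secGW}

Let the $x_i$ be the distinct entries of $\xi\in\oR^n$ and the $a_i$ their multiplicities, and obtain $y_j$ and $b_j$ from $\eta\in\oR^n$ in the same way. A permutation $\pi$ gives an integral coupling $P$, where $P_{ij}$ counts the indices $l$ with $\xi_l=x_i$ and $\eta_{\pi(l)}=y_j$. Every integral coupling arises in this way, and the cost of $\pi$ in $\QAP(-L_p(\xi),L_r(\eta))$ is $-F(P)$. So our problem is to maximize $F$ over the integral couplings.

Now let $p=r$, and let $\mu,\nu$ be the probability measures giving mass $a_i/n$ to $x_i$ and $b_j/n$ to $y_j$. Up to normalization, their {\em Gromov--Wasserstein distance} \cite{Memoli} is defined by
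\begin{equation}\label{eqGW}
\GW_p(\mu,\nu)^2=\min_{P}\ \frac1{n^2}\sum_{i,i',j,j'}\big(|x_i-x_{i'}|^p-|y_j-y_{j'}|^p\big)^2P_{ij}P_{i'j'},
\end{equation}
where $P$ ranges over all real couplings. Expanding the square shows that this is a constant minus $2F(P)/n^2$. The usual choices are $p=1$ and $p=2$. For general metric spaces the problem is NP-hard (see e.g.\ \cite{Soh}).

The one-dimensional case drew attention through the sliced distance of Vayer et al.\ \cite{Sliced}. This was based on the assertion that, for $p=2$ and unit masses, the increasing or the decreasing matching is optimal. Beinert, Heiss and Steidl \cite{BHS} disproved the assertion, for every exponent. For a small example with $p=1$, take
$$\xi=(0,0,1,1,1),\qquad \eta=(0,1,1,1,2).$$
Both monotone matchings give $F=10$, while sending the two zeros of $\xi$ to the points $0$ and $2$ gives $F=12$.

Some positive results are known. If one point set is equally spaced, the increasing matching solves the QAP by \cite{LS}. If $p=r=1$ and $m=2$, we get the maximum cut problem on the line with prescribed part sizes, which Karpinski, Lingas and Sledneu \cite{KLS} solved by dynamic programming. For $p=r=2$, Dumont, Lacombe and Vialard \cite{DLV} describe the support of optimal plans for measures with a density, and Ryner, Kronqvist and Karlsson \cite{RKK} give a globally convergent cutting plane method.

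\section{The main result}\label{secmain}

Call a real $m\times k$ matrix $P$ a {\em quasi-coupling} if it has row sums $a_i$ and column sums $b_j$, and if every initial or final segment of a row or column has a nonnegative sum. In terms of the cumulative function this means
\begin{gather}
C_{ik}=a_1+\dots+a_i,\qquad C_{mj}=b_1+\dots+b_j, \label{eqbd}\\
0\le C_{ij}-C_{i-1,j}\le a_i,\qquad 0\le C_{ij}-C_{i,j-1}\le b_j \label{eqinc}
\end{gather}
for all $i\in[m]$ and $j\in[k]$. The couplings are the nonnegative quasi-couplings.

For unit masses the integral quasi-couplings are the alternating sign matrices. Lascoux and Sch\"utzenberger \cite{LSch} showed that these form the lattice completion of the Bruhat order. In statistics the cumulative functions are known as discrete quasi-copulas \cite{AST}.

We first record how $F$ changes when the row and column sums are kept fixed.

\begin{lemma}\label{lemexp}
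Let $P,Z$ be $m\times k$ matrices, where $Z$ has zero row and column sums, and let $D$ be the cumulative function of $Z$. Then
\begin{equation}\label{eqexp}
F(P+Z)-F(P)=2\int_{\oR^2}G(s,t)D(s,t)\,ds\,dt+\sum_{i,i'<m}\ \sum_{j,j'<k}\alpha_{ii'}\beta_{jj'}D_{ij}D_{i'j'},
\end{equation}
where $G(s,t)=\sum_{i,j}\varphi'(s-x_i)\psi'(t-y_j)P_{ij}$, and $\alpha_{ii'},\beta_{jj'}\ge0$ do not depend on $P$ or $Z$.
\end{lemma}

\begin{proof}
The function $D$ vanishes outside $[x_1,x_m)\times[y_1,y_k)$. For any functions $f,g$, summation by parts gives
$$\sum_{i,j}f(x_i)g(y_j)Z_{ij}=\sum_{i<m,\ j<k}\big(f(x_{i+1})-f(x_i)\big)\big(g(y_{j+1})-g(y_j)\big)D_{ij}.$$
If $f$ and $g$ are convex, the right side equals $\int f'(s)g'(t)D(s,t)\,ds\,dt$. Applying this to the cross term of $F(P+Z)$ gives the integral in (\ref{eqexp}). Summing by parts twice in $F(Z)$ gives the quadratic term, with
$$\alpha_{ii'}=\varphi(x_{i+1}-x_{i'})+\varphi(x_i-x_{i'+1})-\varphi(x_i-x_{i'})-\varphi(x_{i+1}-x_{i'+1})$$
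and $\beta_{jj'}$ defined likewise from $\psi$ and the $y_j$. These numbers are nonnegative by convexity.
\end{proof}

An integral quasi-coupling is a {\em top maximizer} if it maximizes $F$ among all integral quasi-couplings and, subject to this, maximizes $\sum_{i,j}C_{ij}$. The next lemma applies the classical reduction of supermodular quadratic maximization to minimum cut \cite{PR}, with the layered encoding of integer variables used in \cite{Ishikawa}.

\begin{lemma}\label{lemcut}
A top maximizer can be found by one minimum cut computation in a network with $O(mkn)$ nodes. If $p=r=1$, the network has $O(mkn)$ arcs.
\end{lemma}

\begin{proof}
Introduce binary variables $z_{ijl}$ for $l\in[n]$, where $z_{ijl}=1$ means $C_{ij}\ge l$, so that $C_{ij}=\sum_l z_{ijl}$. The variables with $i\in\{0,m\}$ or $j\in\{0,k\}$ are fixed by the boundary values of $C$. The encoding and the constraints (\ref{eqinc}) amount to the inequalities
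\begin{gather*}
z_{i,j,l+1}\le z_{ijl},\qquad z_{i-1,j,l}\le z_{ijl},\qquad z_{i,j-1,l}\le z_{ijl},\\
z_{i,j,l+a_i}\le z_{i-1,j,l},\qquad z_{i,j,l+b_j}\le z_{i,j-1,l},
\end{gather*}
imposed whenever the indices are in range.

By Lemma~\ref{lemexp}, $F$ is a quadratic polynomial in the free variables, and its quadratic coefficients are nonnegative. For binary $z,z'$ we have $2zz'=z+z'-|z-z'|$. Hence $-F$ is an affine function plus a nonnegative combination of terms $|z-z'|$.

Up to a constant, this is the capacity of a cut whose source side consists of the variables equal to $1$. Indeed, linear terms become arcs at the source or the sink, and a term $|z-z'|$ becomes a pair of opposite arcs. A constraint $z\le z'$ becomes an arc of infinite capacity from $z$ to $z'$. The minimum cut with the largest source side, which is read off from a maximum flow, gives a top maximizer.

If $p=r=1$, then $\alpha$ and $\beta$ are diagonal. So $F$ is a sum of functions of the single variables $C_{ij}$, and is affine in $z$ on the feasible set. Only the terminal arcs and the infinite arcs are then needed.
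\end{proof}

Our main result says that nothing is lost by allowing negative entries.

\begin{theorem}\label{thmmain}
For all $p,r\ge1$, every top maximizer is a coupling.
\end{theorem}

\begin{proof}
Let $P$ be a top maximizer, with cumulative function $C$. For real $s,s',t,t'$ define
$$\delta(s,s';t,t')=\max\Big\{0,\ -\sum_{s<x_i\le s',\ t<y_j\le t'}P_{ij}\Big\}.$$
We must show that $\delta$ is identically zero. Since the initial and final segments of $P$ have nonnegative sums, $\delta$ vanishes unless
\begin{equation}\label{eqsupp}
x_1\le s<s'<x_m\quad\text{and}\quad y_1\le t<t'<y_k.
\end{equation}
For $s\le s'$ and $t\le t'$ it is the positive part of
$$\Delta(s,s';t,t')=C(s,t')+C(s',t)-C(s,t)-C(s',t').$$

A rectangle with $\Delta>0$ can be repaired by changing $C$ at any one of its four corners. The idea of the proof is to fix the opposite corner, repair all rectangles sharing it at once, and then average over the fixed corner. We cannot tell which of these moves is good, but we can show that their total gain is nonnegative. Related transformations of quasi-copulas, which use the largest defect at each corner, were studied by Dibala et al.\ \cite{Dibala}.

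For a point $(u,v)\in\oR^2$, called the {\em anchor}, define
\begin{align*}
D^1_{uv}(s,t)&=\delta(s,u;t,v), & D^2_{uv}(s,t)&=\delta(u,s;v,t),\\
D^3_{uv}(s,t)&=-\delta(s,u;v,t), & D^4_{uv}(s,t)&=-\delta(u,s;t,v).
\end{align*}
In a first step we check that these moves are feasible.

\begin{claim}\label{claim1}
For every anchor and every $e\in[4]$, $C+D^e_{uv}$ is the cumulative function of an integral quasi-coupling.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim1}]
The function $D^e_{uv}$ is integer valued and constant on each cell $[x_i,x_{i+1})\times[y_j,y_{j+1})$. By (\ref{eqsupp}) it vanishes outside $[x_1,x_m)\times[y_1,y_k)$. So it is the cumulative function of an integral matrix with zero row and column sums, and (\ref{eqbd}) is preserved.

Condition (\ref{eqinc}) says that increasing $s$ to $s'$ increases $C(s,t)$ by an amount between $0$ and $\sum_{s<x_i\le s'}a_i$, and similarly in the second variable. These increment bounds are also satisfied by
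$$C'(s,t)=C(s,v)+C(u,t)-C(u,v),$$
and therefore by $\max\{C,C'\}$ and $\min\{C,C'\}$. Each move changes $C$ on one closed quadrant with vertex $(u,v)$. It replaces $C$ there by $\max\{C,C'\}$ if $e\in\{1,2\}$, and by $\min\{C,C'\}$ if $e\in\{3,4\}$. As $C'=C$ on the lines $s=u$ and $t=v$, the increment bounds hold on the whole plane.
\end{proof}

Write $\Gamma(D)$ for the change in $F$ when $C$ is replaced by $C+D$, and set
$$W=\sum_{e=1}^4\int_{\oR^2}\Gamma(D^e_{uv})\,du\,dv.$$
The integrands are step functions with bounded support.

\begin{claim}\label{claim2}
If $P$ has a negative entry, then $W<0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim2}]
All integrands are at most $0$, by Claim~\ref{claim1} and the optimality of $P$. Suppose $P_{ij}<0$, so that $1<i<m$ and $1<j<k$. For $(u,v)\in[x_i,x_{i+1})\times[y_j,y_{j+1})$, the function $D^1_{uv}$ is nonnegative and is positive at $(x_{i-1},y_{j-1})$. This move strictly increases the sum of the values $C_{ij}$. Since $P$ is a top maximizer, it must strictly decrease $F$. So the first integrand is negative on a set of positive measure.
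\end{proof}

It remains to prove that $W\ge0$. We distinguish two cases according to the exponents.

\medskip\noindent
{\bf Case (1):} $\max\{p,r\}\ge2$.\\
By symmetry we may assume $p\ge2$. Each $D^e_{uv}$ has constant sign, so the quadratic term in (\ref{eqexp}) is nonnegative. Collecting the four linear terms gives
$$W\ge 2\int_{\oR^4}\delta(s,s';t,t')\,\big[G(s,t)+G(s',t')-G(s,t')-G(s',t)\big]\,ds\,ds'\,dt\,dt'.$$
For $s<s'$ and $t<t'$, the bracket equals $\sum_{i,j}f(x_i)g(y_j)P_{ij}$, where
$$f(x)=\varphi'(s'-x)-\varphi'(s-x),\qquad g(y)=\psi'(t'-y)-\psi'(t-y).$$
Both functions are nonnegative by convexity. Moreover
$$f'(x)=p(p-1)\big(|s-x|^{p-2}-|s'-x|^{p-2}\big),$$
so $f$ is nonincreasing to the left of $(s+s')/2$ and nondecreasing to the right of it. Hence the vector $(f(x_i))_{i\in[m]}$ is a nonnegative combination of indicator vectors of initial and final segments of $[m]$. It follows that $\sum_i f(x_i)P_{ij}\ge0$ for every $j$. Thus the bracket is nonnegative, and $W\ge0$.

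\medskip\noindent
{\bf Case (2):} $1\le p,r<2$.\\
Here the linear terms may have a negative sum, and we need the quadratic terms. With $P$ fixed, the definition of $W$ makes sense for any two even functions $\varphi,\psi$ in (\ref{eqF}). It is a bilinear function of the finitely many values $\varphi(x_i-x_{i'})$ and $\psi(y_j-y_{j'})$. We use this to pass to simpler functions.

Let $\sigma_s(x)=1$ if $x\le s$ and $\sigma_s(x)=-1$ otherwise. For an interval $I$, let $\sigma_I(x)$ be the average of $\sigma_s(x)$ over $s\in I$. For $h>0$ define the even function $\varphi_h$ by
\begin{equation}\label{eqphih}
\varphi_h(x-x')=\int_\oR\big(\sigma_{[w,w+h)}(x)-\sigma_{[w,w+h)}(x')\big)^2\,dw.
\end{equation}
We have $\varphi_h(z)=h\,\varphi_1(z/h)$, and $0<\varphi_1(z)\le4(1+|z|)\min\{z^2,1\}$ for $z\ne0$. By scaling, for $1<p<2$,
$$\int_0^\infty\varphi_h(z)\,h^{p-2}\,dh=c_p|z|^p\qquad\text{with } 0<c_p<\infty.$$
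Also, $\varphi_h(z)\to4|z|$ as $h\to0$. By bilinearity and continuity, it suffices to prove $W\ge0$ when $\varphi=\varphi_h$ and $\psi=\varphi_{h'}$, for arbitrary $h,h'>0$.

Consider the function
$$K(s,t)=\sum_{i,j}\sigma_s(x_i)\sigma_t(y_j)P_{ij}=4C(s,t)-2\sum_{x_i\le s}a_i-2\sum_{y_j\le t}b_j+n.$$
Its last three terms cancel in mixed differences, so that
\begin{equation}\label{eqK}
K(s,t)+K(s',t')-K(s,t')-K(s',t)=-4\Delta(s,s';t,t').
\end{equation}
We use a bar to denote the average of a function over a product of intervals.

\begin{claim}\label{claim3}
Let $\varphi=\varphi_h$ and $\psi=\varphi_{h'}$, and write $I=[w,w+h)$ and $J=[w',w'+h')$. For each of the moves $D=D^e_{uv}$,
$$\Gamma(D)=32\int_{\oR^2}\bar D(I,J)\big(\bar K(I,J)+2\bar D(I,J)\big)\,dw\,dw'.$$
\end{claim}

\begin{proof}[Proof of Claim \ref{claim3}]
Choose $L$ larger than all the numbers $|x_i|+h$ and $|y_j|+h'$. For the points $x_i$, the integral in (\ref{eqphih}) may be restricted to $[-L,L]$, and $\int_{-L}^L\sigma_I(x_i)^2\,dw=2L-2h/3$ does not depend on $i$. Hence
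$$\varphi_h(x_i-x_{i'})=\text{const}-2\int_{-L}^L\sigma_I(x_i)\sigma_I(x_{i'})\,dw,$$
and similarly for the points $y_j$. Substituting in (\ref{eqF}) gives
$$F(P)=\text{const}+4\int_{[-L,L]^2}\bar K(I,J)^2\,dw\,dw',$$
where the constant depends on $P$ only through its row and column sums. The move adds $4D$ to $K$, and $\bar D(I,J)=0$ for $(w,w')$ outside $[-L,L]^2$. The formula follows.
\end{proof}

Write $w=\theta+ih$ and $w'=\theta'+jh'$, with $\theta\in[0,h)$, $\theta'\in[0,h')$ and integers $i,j$. For fixed $\theta,\theta'$, the intervals $I$ form a partition $\mathcal I$ of the line, and the intervals $J$ form a partition $\mathcal J$. By Claim~\ref{claim3}, $W$ is the integral over $(\theta,\theta')$ of $32\,W_{\mathcal I\mathcal J}$, where
$$W_{\mathcal I\mathcal J}=\sum_{e=1}^4\int_{\oR^2}\ \sum_{I\in\mathcal I,\ J\in\mathcal J}\bar D^e_{uv}(I,J)\big(\bar K(I,J)+2\bar D^e_{uv}(I,J)\big)\,du\,dv.$$
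The following claim therefore completes this case.

\begin{claim}\label{claim4}
We have $W_{\mathcal I\mathcal J}\ge0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim4}]
Fix $I,I'\in\mathcal I$ and $J,J'\in\mathcal J$, and let $\bar\delta=\bar\delta(I,I';J,J')$. As the anchor ranges over $I'\times J'$, the mean of $\bar D^1_{uv}(I,J)$ is $\bar\delta$. By Jensen's inequality, the mean of its square is at least $\bar\delta^2$. So this part of $W_{\mathcal I\mathcal J}$ is at least
$$hh'\big(\bar\delta\,\bar K(I,J)+2\bar\delta^2\big).$$
We treat in the same way the term $\bar D^2_{uv}(I',J')$ with anchor in $I\times J$, the term $\bar D^3_{uv}(I,J')$ with anchor in $I'\times J$, and the term $\bar D^4_{uv}(I',J)$ with anchor in $I\times J'$. Their means are $\bar\delta$, $-\bar\delta$ and $-\bar\delta$. As the quadruple $(I,I',J,J')$ varies, every part of $W_{\mathcal I\mathcal J}$ is counted exactly once. Therefore
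$$W_{\mathcal I\mathcal J}\ge hh'\sum_{I,I',J,J'}\big(\bar\delta\,M+8\bar\delta^2\big),$$
where
$$M=\bar K(I,J)+\bar K(I',J')-\bar K(I,J')-\bar K(I',J).$$

Consider a quadruple with $\bar\delta>0$. If $I=I'$ or $J=J'$, then $M=0$. Otherwise $I$ lies entirely to the left of $I'$, and $J$ entirely to the left of $J'$. Then $\Delta\le\delta$ throughout $I\times I'\times J\times J'$, and (\ref{eqK}) gives $M=-4\bar\Delta\ge-4\bar\delta$. In both situations the summand is at least $4\bar\delta^2$.
\end{proof}

Thus $W\ge0$ in both cases. By Claim~\ref{claim2}, $P$ has no negative entry, which proves the theorem.
\end{proof}

\section{Applications of the main result}\label{secappl}

We begin with the QAP. Running times count arithmetic operations and comparisons on the matrix entries.

\begin{theorem}\label{thmQAP}
Let $A=-L_p(\xi)$ and $B=L_r(\eta)$, where $\xi,\eta\in\oR^n$ and $p,r\ge1$. Given $A$ and $B$, an optimal solution of $\QAP(A,B)$ can be found by one minimum cut computation in a network with $O(n^3)$ nodes. In particular, $O(n^9)$ operations suffice.
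\end{theorem}

\begin{proof}
Sorting a row of $-A$ that contains a largest entry recovers the order of the $\xi_i$, ties included, up to reversal. Reversal is harmless because $L_p(-\xi)=L_p(\xi)$. We treat $B$ in the same way. The coefficients of $F$ are products of entries of $-A$ and $B$, so we can build the network of Lemma~\ref{lemcut} and compute a top maximizer $P$. A maximum flow in a network with $V$ nodes takes $O(V^3)$ operations.

By Theorem~\ref{thmmain}, $P$ is an integral coupling. It maximizes $F$ over a set containing all integral couplings. Hence any permutation giving rise to $P$ is optimal.
\end{proof}

The Gromov--Wasserstein distance is a minimum over real couplings. The next result shows that they do no better than integral ones, although $F$ need not be convex for exponents larger than $2$.

\begin{corollary}\label{corGW}
Let $p\ge1$, and let $\mu,\nu$ be probability measures on the line with $m$ and $k$ atoms.
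\begin{enumerate}
\item[(i)] If all masses are multiples of $1/n$, then the minimum in (\ref{eqGW}) is attained by an integral coupling, which can be found in time polynomial in $n$. In particular, for two uniform measures on $n$ points it is attained by a permutation.
\item[(ii)] For arbitrary masses, $\GW_p(\mu,\nu)^2$ can be computed up to an additive error $\varepsilon d^{2p}$ in time polynomial in $m$, $k$ and $1/\varepsilon$. Here $d$ is the larger of the diameters of the two supports.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $P$ be a real coupling with cumulative function $C$, and let $\theta$ be uniformly distributed in $[0,1)$. The function $\lfloor C+\theta\rfloor$ satisfies (\ref{eqbd}) and (\ref{eqinc}), so it defines an integral quasi-coupling $P_\theta$. Put $D=\lfloor C+\theta\rfloor-C$. Each $D_{ij}$ has mean zero and is nondecreasing in $\theta$, so each product $D_{ij}D_{i'j'}$ has nonnegative mean. By Lemma~\ref{lemexp}, the mean of $F(P_\theta)$ is at least $F(P)$. Thus a top maximizer is at least as good as $P$, and we conclude with Theorem~\ref{thmmain} and Lemma~\ref{lemcut}.

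(ii) Take $n=\lceil(m+k)/\varepsilon\rceil$ and round the masses up or down to multiples of $1/n$, keeping total mass one. The two measures move by at most $m/(2n)$ and $k/(2n)$ in total variation. Any joint distribution of the old measures is then within $(m+k)/(2n)$ of a joint distribution of the new ones, and conversely. The squared differences in (\ref{eqGW}) lie in $[0,d^{2p}]$, so the minimum changes by at most $d^{2p}(m+k)/n$. Now apply (i).
\end{proof}

These results remain true if a term $\kappa\sum_{i,j}x_iy_jP_{ij}$, with any real $\kappa$, is added to $F$ (the points now being part of the input). Such a term is affine in $C$. It adds $\kappa\int D$ to the gain of a move, and these contributions cancel in $W$. This covers the fused Gromov--Wasserstein problem \cite{Fused} on the line with transport cost $(x-y)^2$.

\medskip
Finally we show that Theorem~\ref{thmQAP} does not extend to the case where just one of the two matrices comes from points on a line.

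\begin{theorem}\label{thmhard}
The problem $\QAP(A,B)$ is strongly NP-hard when $A$ is a Robinson similarity with nonnegative integer entries and $B$ is the Robinson dissimilarity $L_1(0,\ldots,0,1,\ldots,1)$, with equally many zeros and ones.
\end{theorem}

\begin{proof}
For this matrix $B$, a permutation amounts to a vector $\epsilon\in\{\pm1\}^n$ with sum zero, and its cost is $\frac12\sum_{i,j}A_{ij}(1-\epsilon_i\epsilon_j)$. We reduce from Maximum Bisection, which is NP-hard by a reduction from Max-Cut \cite{GJS} that adds isolated vertices.

Let $H$ be a graph with vertex set $[q]$, where $q$ is even, and with $g$ edges. Define a $2g\times q$ matrix $E$ as follows. If the $l$-th edge is $\{v,v'\}$, then row $2l-1$ has entry $1$ in column $v$, entry $-1$ in column $v'$ and zeros elsewhere, and row $2l$ is its negative.

The indices of $A$ are, in this order, $2g$ single objects $u=1,\ldots,2g$ and $q$ blocks $v=1,\ldots,q$, each of size $z=2g+1$. Thus $n=2g+qz$. With $T=4g+2q$, the entries of $A$ are:
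\begin{itemize}
\item $T$ among the single objects, and between different blocks;
\item $T+n^2T$ inside each block;
\item $2u+2(q-v)+E_{uv}$ between the single object $u$ and each member of block $v$.
\end{itemize}
The entries of the last kind lie in $[1,T]$, and they are nondecreasing in $u$ and nonincreasing in $v$. Hence $A$ is a Robinson similarity, and its entries are polynomially bounded.

There are solutions that split no block, and they cost at most $n^2T$. Splitting a block costs more. So an optimal $\epsilon$ has a constant value $\omega_v$ on each block $v$. From $\sum_u\epsilon_u+z\sum_v\omega_v=0$ and $z>2g$, we get $\sum_v\omega_v=0$ and $\sum_u\epsilon_u=0$. For all such vectors,
$$\sum_{i,j}A_{ij}\epsilon_i\epsilon_j=n^2Tqz^2+2z\sum_{u,v}E_{uv}\epsilon_u\omega_v.$$
For fixed $\omega$, the last sum is at most $\sum_u|\sum_vE_{uv}\omega_v|$, which is four times the number of edges of $H$ cut by $\omega$. This bound is attained by a choice with $\epsilon_{2l}=-\epsilon_{2l-1}$ for all $l$, which has sum zero. An optimal permutation therefore gives a maximum bisection of $H$.
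\end{proof}

Two questions remain. We do not know the complexity of $\QAP(-L_p(\xi),L_p(\eta))$ for a fixed exponent $0<p<1$, where the objective is no longer supermodular. We also do not know whether $\GW_p$ can be computed exactly in polynomial time when the masses are written in binary.

\end{document}
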